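\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[The Schur Index Conjecture for Higgsless Quivers]{The Schur Index Conjecture for\\
Higgsless Orthosymplectic Quivers\\
and Expansions in Eta Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the formula conjectured by Chen, Deb and Rastelli and by Jiang for the
Schur indices of the Higgsless quiver gauge theories of types $D_{2k}$, $E_7$ and $E_8$.
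It evaluates a multiple integral, $64$-fold for $E_8$, as a sum over the weight lattice.
The proof is uniform and rests on a functional equation for a multidimensional theta
function. The case $A_1$ is Jacobi's identity for the cube of the eta function. We also
prove the conjecture of Chen and Deb that each index is a finite linear combination
of eta quotients whose highest weight is the rank of the gauge group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $\tau$ in the upper half plane we put $q=e^{2\pi\ii\tau}$ and
\[
(q)_\infty:=\prod_{n\ge1}(1-q^n),\qquad \eta(\tau):=q^{1/24}(q)_\infty .
\]
By an eta quotient of weight $m$ we mean a finite product $\prod_d\eta(d\tau)^{m_d}$
with integers $m_d$ whose sum is $2m$. The Schur index \cite{GRRY} of a compact connected
group $H$ and a symplectic representation $R$ is the power series
\begin{equation}\label{eq:index}
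I(q):=\int_H\exp\Bigl(\sum_{n\ge1}
\frac{q^{n/2}\chi_R(x^n)-2q^n\chi_{\mathrm{ad}}(x^n)}{n(1-q^n)}\Bigr)\,dx ,
\end{equation}
where $\chi_R$ and $\chi_{\mathrm{ad}}$ are the characters of $R$ and of the adjoint
representation, and $dx$ is normalized Haar measure. When $(H,R)$ defines a
four-dimensional $\mathcal N=2$ superconformal gauge theory, $I(q)$ is the supercharacter
of the vertex algebra attached to that theory by Beem et al.\ \cite{B}.

Chen, Deb and Rastelli \cite{CDR} classified the theories whose Higgs branch is a point,
two exceptional cases being supplied by Jiang (see \cite{J}). Apart from three sporadic
examples, the interacting ones are the following quivers. Let $\g$ be the simple Lie
algebra of type $D_{2k}$ ($k\ge2$), $E_7$ or $E_8$, and let $\ell$ be its rank. We also
allow $A_1$. Each node $i$ of the Dynkin diagram, in Bourbaki's numbering, carries an
integer $r_i$ and a sign $s_i$:
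\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
\g&(r_i)&(s_i)&r:=\sum r_i\\ \hline
A_1&1&+&1\\
D_{2k}&2,2,4,4,\dots,2k-2,2k-2,k,k&+-+-\cdots+-++&2k^2\\
E_7&2,5,6,8,7,4,3&-++-+-+&35\\
E_8&4,8,10,14,12,8,6,2&-++-+-+-&64
\end{array}
\end{equation}
Adjacent nodes $i\sim j$ have opposite signs, and
\begin{equation}\label{eq:balance}
2r_i-\sum_{j\sim i}r_j=2s_i .
\end{equation}
The group is $H=\prod_iH_i$, with $H_i=SO(2r_i)$ if $s_i=1$ and $H_i=USp(2r_i)$ if
$s_i=-1$. It has rank $r$. The representation $R$ is the sum of
$\mathbb C^{2r_i}\otimes\mathbb C^{2r_j}$ over the edges of the diagram. From now on
$I(q)$ denotes the index of this pair.

The papers \cite{CDR}, \cite{CD} and \cite{J} propose that the vertex algebra of the quiver
is the weight lattice extension of the Feigin--Tipunin algebra \cite{FT} of $\g$ at $p=2$.
For the index their proposal is the following identity (see \cite[(3.18)]{J}).

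\begin{conj}\label{conj1}
{\rm (Chen, Deb and Rastelli \cite{CDR}, \cite{CD}; Jiang \cite{J})}
Let $L_\omega$ be the irreducible $\g$-module of highest weight $\omega$, and let $\rho$ be
the Weyl vector. Then
\begin{equation}\label{eq:conj}
I(q)=\frac1{(q)_\infty^{\ell}}\sum_{\omega\ \mathrm{dominant}}
(-1)^{2(\omega,\omega)}\dim L_\omega\;q^{(\omega,\omega+\rho)}
\prod_{\alpha>0}\bigl(1-q^{(\omega+\rho,\alpha)}\bigr).
\end{equation}
\end{conj}

The evidence given in \cite{CD} and \cite{J} includes agreement of central charges, of
initial terms of the two series, and of their behaviour as $q\to1$. We know of no
earlier proof for any of the interacting quivers. Other Schur indices have been evaluated by
free fermions, for circular unitary quivers \cite{BDF}, and by integrating one variable at a
time \cite{PP}. We establish the conjecture in all cases, in the following equivalent form.

\begin{theorem}\label{thm1}
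Let $P$ be the weight lattice of $\g$. For each quiver in \eqref{eq:table},
\begin{equation}\label{eq:main}
(q)_\infty^{\ell}\,I(q)=\sum_{\omega\in P}(-1)^{2(\omega,\omega)}
q^{(\omega,\omega+\rho)}\prod_{\alpha>0}\frac{(\omega+\rho,\alpha)}{(\rho,\alpha)} .
\end{equation}
\end{theorem}

For $A_1$ we have $H=SO(2)$ and $R=0$, so $I(q)=(q)_\infty^2$. Then \eqref{eq:main} reads
\[
(q)_\infty^3=\sum_{n\in\Z}(-1)^n(n+1)q^{n(n+1)/2},
\]
which is Jacobi's identity.

Sums like \eqref{eq:main} were studied from the modular point of view by Bringmann and
Milas \cite{BM}. Put
\[
\widehat I(\tau):=q^{(\rho,\rho)/4-\ell/24}\,I(q).
\]
Chen and Deb \cite[\S1, \S7]{CD} conjecture that $\widehat I$ is a finite linear combination
of eta quotients, and that the highest weight which occurs is the rank $r$ of $H$. They
checked their closed forms against the right side of \eqref{eq:conj} through order $q^{300}$
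for $D_4,\dots,D_{12}$, $E_7$ and $E_8$. Our second theorem proves both assertions.

\begin{theorem}\label{thm2}
Let $\ell_0\in\{0,1,2,3\}$ be the residue of $\ell$ modulo $4$. There are modular forms
$\varphi_m$ of weight $m$ on $\Gamma_0(2)$, with $\varphi_{r-\ell_0}\ne0$, such that
\begin{equation}\label{eq:eta}
\widehat I(\tau)=\Bigl(\frac{\eta(2\tau)}{\eta(\tau)}\Bigr)^{2\ell}
\Bigl(\frac{\eta(\tau)^4}{\eta(2\tau)^2}\Bigr)^{\ell_0}
\sum_{m=0}^{r-\ell_0}\varphi_m(\tau).
\end{equation}
Hence $\widehat I$ is a finite linear combination of eta quotients in $\eta(\tau)$,
$\eta(2\tau)$, $\eta(4\tau)$, of highest weight exactly $r$. Moreover
$\widehat I(-1/\tau)$ is a polynomial in $\log q$ of degree exactly $r$, whose coefficients
are series in fractional powers of $q$.
\end{theorem}

The proofs use a series $F(g)$ that depends on an element $g$ of the complex Lie group of
$\g$. For generic $g$ it is a multidimensional theta function, and for one unipotent $g$ it is
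essentially $I(q)$. The quasi-periodicity of the theta function leaves behind a functional
equation at the unipotent element (Theorem \ref{thm3}). Both sides of \eqref{eq:main} satisfy
this equation, so only finitely many initial values have to be compared.

Several ingredients come from conformal field theory. Quiver integrals were written in terms
of vertex operators by Kharchev et al.\ \cite{KMMMP}. The vectors that we use are boundary
states in the sense of Ishibashi \cite{I}, and such states were rotated by the group $SU(2)$
by Callan et al.\ \cite{CKLM}. The appearance of a theta function is modelled on
Zamolodchikov's formula for twist fields \cite{Z} and its extension to higher rank
\cite{BGM}. No result from these papers is assumed.

\subsection*{Notation}
We identify a Cartan subalgebra $\ft\subset\g$ with its dual so that $(\alpha,\alpha)=2$ for
all roots, and write $\abs\nu^2=(\nu,\nu)$. The simple roots are $\alpha_i$, the fundamental
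weights $\omega_i$, the root lattice $Q$ and the Weyl group $W$. There are $N$ positive
roots, and
\[
\Delta(x):=\prod_{\alpha>0}\frac{(x,\alpha)}{(\rho,\alpha)} .
\]
For weights, $\xi<\nu$ means that $\nu-\xi$ is a nonempty sum of positive roots. If both are
dominant this implies $\abs\xi<\abs\nu$. The simply connected complex group of $\g$ is $G$,
its maximal torus is $T=\exp\ft$, and $U$ is the unipotent subgroup belonging to the
positive roots. The value of a weight $\nu$ at $a\in T$ is $a^\nu$. Finally,
$\delta_n:=1+(-1)^n$.

\section{A Theta Function Attached to the Group}\label{sec:theta}

Let $\lambda:=\sum_is_i\omega_i$. By \eqref{eq:balance}, $2\lambda=\sum_ir_i\alpha_i$.
From \eqref{eq:table} we find that
\begin{equation}\label{eq:cascade}
2\lambda=\gamma_1+\dots+\gamma_\ell ,
\end{equation}
where the $\gamma_j$ are the mutually orthogonal positive roots of Kostant's cascade
\cite{Ko}. For $A_1$ this is clear. For $D_{2k}$ these roots are
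$\mathbf e_{2j-1}\pm\mathbf e_{2j}$ in the usual coordinates. For $E_7$ their coefficients
on the simple roots are
\[
2234321,\quad 0112221,\quad 0112100,\quad 0100000,\quad 0010000,\quad 0000100,\quad 0000001,
\]
and for $E_8$ one adjoins the highest root $23465432$.

Every $\omega\in\ft$ equals $\frac12\sum_j(\omega,\gamma_j)\gamma_j$. It follows that
$-1\in W$, $2P\subset Q$ and $\abs\lambda^2=\ell/2$. For every root $\alpha$ we have
\begin{equation}\label{eq:small}
\abs{(\lambda,\alpha)}\le\tfrac12\sum_j(\alpha,\gamma_j)^2=2 .
\end{equation}
It also follows that
\begin{equation}\label{eq:psi}
\psi(\omega):=(-1)^{2(\omega,\omega)}=(-1)^{(2\lambda,\omega)}\qquad(\omega\in P)
\end{equation}
is a $W$-invariant character of $P$, trivial on $Q$. The coset $\cL:=\lambda+Q$ is stable
under $W$, and it contains $\rho$ because $\rho\equiv\lambda\pmod{2P}$.

We recall the vertex operator construction of Frenkel and Kac \cite{FK},
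\cite[\S14.8]{Kac}. Let $h_1,\dots,h_\ell$ be a real orthonormal basis of $\ft$. Let $V$ be
the free module, with basis $\ket\nu$ ($\nu\in\cL$), over the polynomial ring in the
variables $h_j(-n)$, $n\ge1$. We give $\ket\nu$ degree $\abs\nu^2/2$ and $h_j(-n)$ degree
$n$. Put $h_j(n)=n\,\partial/\partial h_j(-n)$ for $n\ge1$. Let $h_j(0)$ act as $(h_j,\nu)$
on the multiples of $\ket\nu$, and define $h(n)$ for $h\in\ft$ by linearity.

Fix a bimultiplicative $\varepsilon\colon Q\times Q\to\{\pm1\}$ with
$\varepsilon(\beta,\beta)=(-1)^{\abs\beta^2/2}$. For $\beta\in Q$ let $S_\beta$ commute with
the variables $h_j(-n)$ and send $\ket\nu$ to
$\varepsilon(\beta,\nu-\lambda)\ket{\nu+\beta}$. Then
$S_\alpha S_\beta=(-1)^{(\alpha,\beta)}S_\beta S_\alpha$. For a root $\alpha$ put
\[
X_\alpha(z)=\sum_{n\in\Z}E_\alpha(n)z^{-n}
:=\exp\Bigl(\sum_{n\ge1}\frac{\alpha(-n)}nz^n\Bigr)
\exp\Bigl(-\sum_{n\ge1}\frac{\alpha(n)}nz^{-n}\Bigr)S_\alpha z^{\alpha(0)+1}.
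\]
The Frenkel--Kac theorem provides root vectors $E_\alpha\in\g$, with
$[E_\alpha,E_{-\alpha}]=-\alpha$, such that these operators define a level one
representation $y\otimes z^n\mapsto y(n)$ of the affine algebra of $\g$. Thus $\g$ acts
through the operators $y(0)$ on each graded piece $V_m$, which is finite dimensional. So
$G$ acts as well, and $g\,y(n)g^{-1}=(\Ad(g)y)(n)$. All these operators extend to
$\overline V:=\prod_mV_m$. For $\alpha>0$ we write $e_\alpha=E_\alpha$ and
$f_\alpha=-E_{-\alpha}$, abbreviated to $e_i$, $f_i$ for simple roots.

There is a symmetric bilinear form on $V$ for which the $\ket\nu$ are orthonormal and
$h(n)^*=h(-n)$. It is positive definite on real vectors. Since
$S_\alpha^*=-S_{-\alpha}$ for a root $\alpha$, we have $X_\alpha(z)^*=-X_{-\alpha}(1/z)$,
and so $e_\alpha^*=f_\alpha$. For $b',b\in\overline V$, with components $b'_m,b_m\in V_m$, put
\[
\langle b',b\rangle_q:=\sum_m\langle b'_m,b_m\rangle\,q^{m/2}.
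\]

For a sequence $v=(v_1,v_2,\dots)$ in $\ft$ let
\[
\Gamma(v):=\exp\Bigl(\sum_{n\ge1}\frac1n\Bigl(v_n(-n)-\frac12\sum_jh_j(-n)^2\Bigr)\Bigr).
\]
We define vectors in $\overline V$ by
\[
B_\pm:=\Gamma\bigl((\pm\delta_n\lambda)_{n\ge1}\bigr)\ket{\pm\lambda},\qquad
\Omega_\nu:=\exp\Bigl(\sum_{n\ge1}\sum_j\frac{h_j(-n)^2}{2n}\Bigr)\ket\nu .
\]
Up to a scalar, $B_\pm$ is the only solution in $\overline V$ of
\begin{equation}\label{eq:dir}
\bigl(h(n)+h(-n)\bigr)b=\pm\delta_n(h,\lambda)\,b\qquad(h\in\ft,\ n\in\Z).
\end{equation}
The sums $\sum_\nu b_\nu\Omega_\nu$ are exactly the solutions of
\begin{equation}\label{eq:neu}
\bigl(h(n)-h(-n)\bigr)b=0\qquad(h\in\ft,\ n\in\Z).
\end{equation}
Both statements hold because the equations prescribe the weight, in the first case, and all
first partial derivatives. The binomial theorem gives
\begin{equation}\label{eq:omega}
\langle\Omega_\nu,\Omega_\nu\rangle_q=q^{\abs\nu^2/4}(q)_\infty^{-\ell/2}.
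\end{equation}

If $\nu\in\cL$ is dominant then $e_i\ket\nu=0$, since there is no vector of weight
$\nu+\alpha_i$ in degree $\abs\nu^2/2$. So $\ket\nu$ generates a copy of $L_\nu$ in that
degree. The orthogonal projection $\Pi_\nu$ onto this copy commutes with $G$. For $g\in G$
we define
\[
F(g):=\langle B_+,gB_-\rangle_q,\qquad
\phi_\nu(g):=\langle B_+,\Pi_\nu gB_-\rangle .
\]

\begin{theorem}\label{thm3}
There are holomorphic functions $p_\nu$ {\rm(}$\nu\in\cL${\rm)} on $G$, with $p_{w\nu}=p_\nu$
for $w\in W$, which have the following properties.
\begin{enumerate}
\item[(i)] For all $g\in G$,
\[
F(g)=(q)_\infty^{-\ell/2}\sum_{\nu\in\cL}p_\nu(g)\,q^{\abs\nu^2/4}.
\]
\item[(ii)] For $g\in U$, $\nu\in\cL$ and $\omega\in P$,
\begin{equation}\label{eq:fe}
\sum_{\kappa\in W\omega}p_{\nu+2\kappa}(g)=\psi(\omega)\,\abs{W\omega}\,p_\nu(g).
\end{equation}
\item[(iii)] For dominant $\nu$, the function $\abs{W\nu}\,p_\nu-\phi_\nu$ is a linear
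combination, with constant coefficients, of the $\phi_\xi$ with $\xi<\nu$ dominant.
\end{enumerate}
\end{theorem}

The rest of this section contains the proof. We start with the action of vertex operators
on $B_\pm$. The second exponential in $X_\alpha(z)$ replaces $h(-n)$ by
$h(-n)-(h,\alpha)z^{-n}$. Therefore
\[
X_\alpha(z)\Gamma(v)\ket\nu=\varepsilon(\alpha,\nu-\lambda)\,z^{(\nu,\alpha)+1}(1-z^{-2})
\exp\Bigl(-\sum_{n\ge1}\frac{(v_n,\alpha)}nz^{-n}\Bigr)\Gamma(v')\ket{\nu+\alpha},
\]
where $v'_n=v_n+(z^n+z^{-n})\alpha$. Let $\beta_1,\dots,\beta_m$ be roots with
$(\beta_a,\beta_b)\ge0$. By induction on $m$, up to a constant sign,
\begin{multline}\label{eq:ope}
X_{\beta_m}(x_m)\cdots X_{\beta_1}(x_1)B_\pm
=\prod_a(x_a-x_a^{-1})^{1\pm(\lambda,\beta_a)}\\
\times\prod_{a<b}(x_a+x_a^{-1}-x_b-x_b^{-1})^{(\beta_a,\beta_b)}\;
\Gamma(v)\,\ket{\pm\lambda+\beta_1+\dots+\beta_m}.
\end{multline}
Here $v_n=\pm\delta_n\lambda+\sum_a(x_a^n+x_a^{-n})\beta_a$, and a negative power of
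$x_a-x_a^{-1}$ is expanded in powers of $x_a^{-1}$.

Let $t:=\exp(\pi\ii\lambda)\in T$, and let $\theta$ be conjugation by $t$. This is an
involution, with $\theta E_\alpha=(-1)^{(\lambda,\alpha)}E_\alpha$. Let $\fk$ and $\fp$ be
its eigenspaces in $\g$ for $1$ and $-1$, and let $K$ be the connected subgroup with Lie
algebra $\fk$. Note that $K^*=K$. The roots $\gamma_j$ determine commuting copies of
$\mathfrak{sl}_2$, and we put
\[
c:=\prod_j\exp\Bigl(\frac\pi4(e_{\gamma_j}-f_{\gamma_j})\Bigr).
\]
On $V$ this operator is real and orthogonal. By \eqref{eq:cascade} and a computation with
$2\times2$ matrices,
\begin{equation}\label{eq:cayley}
c^{\pm1}t\,c^{\mp1}=\prod_j\exp\Bigl(\mp\frac{\pi\ii}2(e_{\gamma_j}+f_{\gamma_j})\Bigr).
\end{equation}
Both elements act on $\ft$ as the product of the reflections in the $\gamma_j$, which is
$-1$. Let $\theta'$ be conjugation by $c^{-1}tc$. Then $\theta'=-1$ on $\ft$, and
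$\theta'E_\alpha$ is a multiple of $E_{-\alpha}$.

For $y\in\g$ and $n\in\Z$ define
\[
O_y(n):=y(n)+(\theta y)(-n),\qquad
\cB:=\{b\in\overline V:\ O_y(n+2)b=O_y(n)b\text{ for all }y,n\}.
\]
Define $O'_y(n)$ and $\cB'$ in the same way using $\theta'$. Then $K\cB=\cB$ and
$c^{-1}\cB=\cB'$.

\begin{lemma}\label{lem1}
The vectors $B_+$ and $B_-$ lie in $\cB$.
\end{lemma}

\begin{proof}
For $y\in\ft$ the condition follows from \eqref{eq:dir}. For $y=E_\alpha$ it says that
\begin{equation}\label{eq:glue}
(z-z^{-1})\bigl(X_\alpha(z)+(-1)^{(\lambda,\alpha)}X_\alpha(1/z)\bigr)B_\pm=0 .
\end{equation}
Let $Y(z):=(z-z^{-1})X_\alpha(z)B_\pm$. By \eqref{eq:ope}, $Y(z)$ is
$(z-z^{-1})^{2\pm(\lambda,\alpha)}$ times a vector whose coordinates are Laurent polynomials
invariant under $z\mapsto1/z$. The exponent is nonnegative by \eqref{eq:small}. Hence
$Y(1/z)=(-1)^{(\lambda,\alpha)}Y(z)$, which is \eqref{eq:glue}.
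\end{proof}

\begin{lemma}\label{lem2}
Let $\omega\in P$. There are signs $\chi_+$ and $\chi_-$, with $\chi_+\chi_-=\psi(\omega)$,
such that for every $k\in K$ the vector $b=c^{-1}kB_\pm$ satisfies \eqref{eq:neu} and
$S_{2\omega}b=\chi_\pm b$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem1}, $b\in\cB'$. For $h\in\ft$ we have $O'_h(n)=h(n)-h(-n)$. So $O'_h(n)b$
is an odd function of $n$ of period $2$. It therefore vanishes, and this is \eqref{eq:neu}.

Write $S=S_{2\omega}$. It commutes with every $S_\alpha$, so
$E_\alpha(n)S=SE_\alpha(n+2(\omega,\alpha))$. As $\theta'E_\alpha$ is a multiple of
$E_{-\alpha}$, we obtain
\[
O'_{E_\alpha}(n)\,S=S\,O'_{E_\alpha}\bigl(n+2(\omega,\alpha)\bigr),\qquad
O'_h(n)\,S=S\,O'_h(n).
\]
Thus $S$ preserves $\cB'$, and on $\cB'$ it commutes with every $O'_y(n)$. Equivalently,
$\widetilde S:=cSc^{-1}$ preserves $\cB$ and commutes there with every $O_y(n)$. Taking
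$y\in\ft$, we see that $\widetilde SB_\pm$ solves \eqref{eq:dir}. Hence
$\widetilde SB_\pm=\chi_\pm B_\pm$ for some scalars $\chi_\pm$.

For $y\in\fk$ we have $O_y(0)=2y(0)$. Each coordinate of $\widetilde Sb$ depends on only
finitely many coordinates of $b$. So for $b\in\cB$ we may differentiate
$e^{-\zeta y}\widetilde Se^{\zeta y}b$ with respect to $\zeta$, and the derivative is zero.
It follows that $\widetilde S$ commutes with $K$ on $\cB$. This proves
$Sc^{-1}kB_\pm=\chi_\pm c^{-1}kB_\pm$.

Next take $k=1$ and write $b=c^{-1}B_\pm=\sum_\nu b_\nu\Omega_\nu$. Since $b$ and $S$ are
real, so is $\chi_\pm$. The operator $c^{-1}tc$ is unitary and has $b$ as an eigenvector. It
preserves degrees and negates weights, so it maps $\ket\nu$ to a multiple of $\ket{-\nu}$.
Hence $\abs{b_{-\nu}}=\abs{b_\nu}$. The equation $Sb=\chi_\pm b$ gives
$\abs{b_\nu}=\abs{\chi_\pm}\,\abs{b_{\nu+2\omega}}$ for all $\nu$. Replacing $\nu$ by
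$-\nu-2\omega$ gives $\abs{b_{\nu+2\omega}}=\abs{\chi_\pm}\,\abs{b_\nu}$. Since $b\ne0$ we
conclude that $\chi_\pm^2=1$.

Finally, $n_0:=ctc^{-1}$ acts as $-1$ on $\ft$. So $n_0B_-$ is a nonzero multiple of $B_+$,
by \eqref{eq:dir}. By \eqref{eq:psi} we have $St=\psi(\omega)tS$, that is,
$\widetilde Sn_0=\psi(\omega)n_0\widetilde S$. Therefore $\chi_+=\psi(\omega)\chi_-$.
\end{proof}

Now suppose that
\begin{equation}\label{eq:kak}
g=k_1\,cac^{-1}k_2\qquad(k_1,k_2\in K,\ a\in T).
\end{equation}
Such elements fill a set with nonempty interior in $G$. Indeed, $\Ad(c^{-1})\fk$ has the
basis $E_\alpha+\theta'E_\alpha$ ($\alpha>0$). These vectors, their images
$a^\alpha E_\alpha+a^{-\alpha}\theta'E_\alpha$ under $\Ad(a)$, and $\ft$ span $\g$ whenever
$a^{2\alpha}\ne1$ for all roots. At such points \eqref{eq:kak} is a submersion.

By Lemma \ref{lem2} we may write
\[
b':=c^{-1}k_1^*B_+=\sum_\nu b'_\nu\Omega_\nu,\qquad b:=c^{-1}k_2B_-=\sum_\nu b_\nu\Omega_\nu .
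\]
Put $C_\nu:=b'_\nu b_\nu$. These numbers do not depend on $a$. Since
$S_{2\omega}\Omega_\nu=\pm\Omega_{\nu+2\omega}$, the same lemma gives
\begin{equation}\label{eq:period}
C_{\nu+2\omega}=\psi(\omega)\,C_\nu\qquad(\omega\in P).
\end{equation}
By \eqref{eq:omega},
\begin{equation}\label{eq:theta}
F(g)=\langle b',ab\rangle_q=(q)_\infty^{-\ell/2}\sum_{\nu\in\cL}C_\nu\,a^\nu q^{\abs\nu^2/4}.
\end{equation}
This is the theta function mentioned in the introduction. Define
\begin{equation}\label{eq:pdef}
p_\nu:=\frac1{\abs W}\sum_{w\in W}C_{w\nu}\,a^{w\nu}.
\end{equation}

For dominant $\nu$ let $\mathsf m(\nu,\xi):=\langle\Omega_\xi,\Pi_\nu\Omega_\xi\rangle$. This
is zero unless $\xi$ is a weight of $L_\nu$, and $\mathsf m(\nu,\nu)=1$. The real orthogonal
operator $\exp(\frac\pi2(e_i-f_i))$ represents the simple reflection $w_i$, commutes with
$\Pi_\nu$, and maps $\Omega_\xi$ to $\pm\Omega_{w_i\xi}$. So $\mathsf m(\nu,\xi)$ is
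$W$-invariant in $\xi$, and
\[
\phi_\nu(g)=\sum_\xi\mathsf m(\nu,\xi)\,C_\xi a^\xi
=\abs{W\nu}\,p_\nu+\sum_{\xi<\nu,\ \xi\ \mathrm{dominant}}\mathsf m(\nu,\xi)\,\abs{W\xi}\,p_\xi .
\]
Inverting this triangular system expresses $p_\nu$ in terms of the $\phi_\xi(g)$ as in (iii).
In particular $p_\nu$ depends only on $g$, and it extends holomorphically to $G$. Part (i)
holds on the set \eqref{eq:kak} by \eqref{eq:theta}. By continuation it holds,
coefficient by coefficient, on all of $G$.

For (ii), let $M_\omega$ be the linear combination of characters of $G$ whose restriction
to $T$ is $\sum_{\kappa\in W\omega}a^\kappa$. For $g$ as in \eqref{eq:kak} we have
$g\,\theta(g)^{-1}=k_1ca^2c^{-1}k_1^{-1}$. So \eqref{eq:period} and \eqref{eq:pdef} give
\[
\sum_{\kappa\in W\omega}p_{\nu+2\kappa}(g)
=\psi(\omega)\,M_\omega\bigl(g\,\theta(g)^{-1}\bigr)\,p_\nu(g).
\]
This identity also extends to $G$. If $g\in U$ then $g\,\theta(g)^{-1}\in U$ is unipotent,
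and $M_\omega$ takes the value $M_\omega(1)=\abs{W\omega}$ there. Theorem \ref{thm3} is
proved.

\section{Proof of the Index Conjecture}\label{sec:proof}

Consider the element
\[
g_0:=\exp\Bigl(\sum_{s_j=-1}e_j\Bigr)\exp\Bigl(\sum_{s_i=1}e_i\Bigr)\in U
\]
and the weight
\[
\mu:=-\lambda+\sum_{s_i=1}r_i\alpha_i=\lambda-\sum_{s_j=-1}r_j\alpha_j .
\]
Nodes of equal sign are not adjacent, so $\abs\mu^2=\ell/2+2\sum_{s_i=1}r_i(r_i-1)$. This
equals $1/2$, $399/2$ and $620$ for $A_1$, $E_7$ and $E_8$. For $D_{2k}$ we have
$\mu=(1,-2,3,-4,\dots,2k-1,0)$. In every case
\begin{equation}\label{eq:norm}
\abs\mu=\abs\rho .
\end{equation}
The proof of Theorem \ref{thm1} has three steps.

\medskip\noindent
{\it Step 1. The index as a value of $F$.} We show that there is a constant $A\ne0$ with
\begin{equation}\label{eq:FI}
F(g_0)=A\,q^{\abs\rho^2/4}(q)_\infty^{\ell/2}\,I(q).
\end{equation}
The weights of $B_+$ and $B_-$ differ by $\sum_ir_i\alpha_i$, so just one monomial in the
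expansion of $g_0$ contributes:
\begin{equation}\label{eq:mono}
F(g_0)=\Bigl\langle\prod_{s_j=-1}\frac{f_j^{r_j}}{r_j!}\,B_+,\
\prod_{s_i=1}\frac{e_i^{r_i}}{r_i!}\,B_-\Bigr\rangle_q .
\end{equation}
Both vectors have weight $\mu$. Now $e_i$ and $-f_j$ are the constant terms of
$X_{\alpha_i}(x)$ and $X_{-\alpha_j}(x)$. We introduce variables $x_{i,a}$
($1\le a\le r_i$) at each node and apply \eqref{eq:ope}. The scalar factor contributed by
the node $i$ is
\[
\prod_a(x_{i,a}-x_{i,a}^{-1})^{1-s_i}
\prod_{a<b}(x_{i,a}+x_{i,a}^{-1}-x_{i,b}-x_{i,b}^{-1})^2 .
\]
Up to sign this is $\prod_\beta(1-x^\beta)$, taken over the roots $\beta$ of $H_i$. By Weyl's
integration formula, $F(g_0)$ is a nonzero constant times
\begin{equation}\label{eq:int}
\int_H\bigl\langle\Gamma(u)\ket\mu,\Gamma(v)\ket\mu\bigr\rangle_q\,dx,
\end{equation}
where, with $\sigma_{i,n}:=\sum_a(x_{i,a}^n+x_{i,a}^{-n})$,
\[
u_n=\delta_n\lambda-\sum_{s_j=-1}\sigma_{j,n}\alpha_j,\qquad
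v_n=-\delta_n\lambda+\sum_{s_i=1}\sigma_{i,n}\alpha_i .
\]

Let the Hermite polynomials be given by
$e^{xX-X^2/2}=\sum_m\mathrm{He}_m(x)X^m/m!$. Mehler's formula is
\[
\sum_{m\ge0}\mathrm{He}_m(x)\mathrm{He}_m(y)\frac{\zeta^m}{m!}
=(1-\zeta^2)^{-1/2}\exp\Bigl(\frac{2\zeta xy-\zeta^2(x^2+y^2)}{2(1-\zeta^2)}\Bigr).
\]
We apply it to each variable $X=h_j(-n)/\sqrt n$, with $\zeta=q^{n/2}$. The integrand of
\eqref{eq:int} becomes
\begin{equation}\label{eq:mehler}
q^{\abs\mu^2/4}(q)_\infty^{-\ell/2}\exp\Bigl(\sum_{n\ge1}
\frac{q^{n/2}(u_n,v_n)-\frac12q^n\bigl((u_n,u_n)+(v_n,v_n)\bigr)}{n(1-q^n)}\Bigr).
\end{equation}
Put $\Sigma_n:=\sum_is_i\sigma_{i,n}$ and
$D_n:=\delta_n\Sigma_n-\delta_n^2\ell/2$. From $(\lambda,\alpha_i)=s_i$ and
$\abs\lambda^2=\ell/2$ we find
\[
(u_n,v_n)=\sum_{\text{edges }ij}\sigma_{i,n}\sigma_{j,n}+D_n,\qquad
\tfrac12\bigl((u_n,u_n)+(v_n,v_n)\bigr)=\sum_i\sigma_{i,n}^2-D_n .
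\]
The terms $D_n$ vanish for odd $n$. Their total contribution to the exponent is
\[
\sum_{n\ge1}\frac{q^{n/2}D_n}{n(1-q^{n/2})}
=\sum_{n\ge1}\frac{q^n(\Sigma_{2n}-\ell)}{n(1-q^n)}
=\sum_{n\ge1}\frac{q^n\,\Sigma_{2n}}{n(1-q^n)}+\ell\log(q)_\infty .
\]
The adjoint representation of $H_i$ is the exterior square of the defining one if $s_i=1$,
and the symmetric square if $s_i=-1$. Thus
\[
\chi_R(x^n)=\sum_{\text{edges }ij}\sigma_{i,n}\sigma_{j,n},\qquad
2\chi_{\mathrm{ad}}(x^n)=\sum_i\sigma_{i,n}^2-\Sigma_{2n}.
\]
So \eqref{eq:mehler} is $q^{\abs\mu^2/4}(q)_\infty^{\ell/2}$ times the integrand of
\eqref{eq:index}. With \eqref{eq:norm} this proves \eqref{eq:FI}.

\medskip\noindent
{\it Step 2. Initial values determine the solution.} Call a function $p$ on $\cL$
\emph{admissible} if it is $W$-invariant, satisfies the functional equation \eqref{eq:fe},
and vanishes whenever $\abs\nu<\abs\rho$.

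The function $p(\nu)=p_\nu(g_0)$ is admissible. Indeed, $\phi_\xi(g_0)$ is obtained by
inserting $\Pi_\xi$ into the pairing \eqref{eq:mono} of two vectors of weight $\mu$. If
$\abs\xi<\abs\rho$ then $\mu$ is not a weight of $L_\xi$, by \eqref{eq:norm}, and so
$\phi_\xi(g_0)=0$. Parts (ii) and (iii) of Theorem \ref{thm3} now give the claim.

\begin{lemma}\label{lem3}
An admissible function $p$ with $p(\rho)=0$ is identically zero.
\end{lemma}

\begin{proof}
Otherwise choose a dominant $\nu$ of least norm with $p(\nu)\ne0$. If $(\nu,\alpha_i)\le1$
for all $i$, then $\rho-\nu$ is dominant, so $\nu=\rho$ or $\abs\nu<\abs\rho$. This is
impossible. Hence $\nu=\nu'+2\omega_i$ for some $i$, where $\nu'\in\cL$ is dominant and
$\abs{\nu'}<\abs\nu$.

For $\kappa\in W\omega_i$ we have $(\nu',\kappa)\le(\nu',\omega_i)$. Equality holds only if
$\kappa$ is conjugate to $\omega_i$ under the stabilizer of $\nu'$. So each $\nu'+2\kappa$
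either is shorter than $\nu$ or lies in $W\nu$. Apply \eqref{eq:fe} to $\nu'$ and $\omega_i$.
The right side is zero and the left side is a positive multiple of $p(\nu)$. This is a
contradiction.
\end{proof}

\noindent
{\it Step 3. An explicit solution.} Define $d$ on $\cL$ by
\[
d(\rho+2\omega):=\psi(\omega)\Delta(\omega+\rho)\qquad(\omega\in P),
\]
and by $d(\nu)=0$ off the coset $\rho+2P$. For fixed $\omega$, the polynomial
$\sum_{\kappa\in W\omega}\Delta(x+\kappa)$ in $x$ is alternating, and its part of highest
degree is $\abs{W\omega}\Delta(x)$. Every alternating polynomial is divisible by $\Delta$,
so the two are equal. Hence $d$ satisfies \eqref{eq:fe}.

If $d(\nu)\ne0$ then $\nu=2x-\rho$ for a regular weight $x$. So $\abs x\ge\abs\rho$ and
\[
\abs\nu\ge2\abs x-\abs\rho\ge\abs\rho ,
\]
with equality throughout only for $x=\nu=\rho$. Thus
$\bar d(\nu):=\abs W^{-1}\sum_wd(w\nu)$ is admissible and $\bar d(\rho)\ne0$. By Lemma
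\ref{lem3}, $p_\nu(g_0)$ is a constant multiple of $\bar d(\nu)$.

Theorem \ref{thm3}(i) and \eqref{eq:FI} now show that $(q)_\infty^\ell I(q)$ is a constant
multiple of
\begin{equation}\label{eq:dsum}
\sum_{\nu\in\rho+2P}d(\nu)\,q^{(\abs\nu^2-\abs\rho^2)/4}.
\end{equation}
Both series have constant term $1$, so they are equal. Putting $\nu=\rho+2\omega$ gives
\eqref{eq:main}, and Theorem \ref{thm1} is proved.

It remains to pass to \eqref{eq:conj}. In each nonzero term of \eqref{eq:main} we can write
$\omega+\rho=w(\omega'+\rho)$, uniquely, with $w\in W$ and $\omega'$ dominant. Then
$\psi(\omega)=\psi(\omega')$, and $\Delta(\omega+\rho)=\det w\cdot\dim L_{\omega'}$ by
Weyl's dimension formula. With $x=\omega'+\rho$, Weyl's denominator formula gives
\[
\sum_{w\in W}\det w\;q^{\abs x^2-(wx,\rho)}
=q^{(\omega',\omega'+\rho)}\prod_{\alpha>0}\bigl(1-q^{(x,\alpha)}\bigr).
\]
Conjecture \ref{conj1} follows.

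\section{Expansions in Eta Quotients}\label{sec:eta}

In this section we prove Theorem \ref{thm2}. For a polynomial $Z$ on $\ft$ let
\[
\Theta[Z]:=\sum_{\omega\in P}\psi(\omega)\,Z(\lambda+2\omega)\,q^{\abs{\lambda+2\omega}^2/4}.
\]
Recall that $\rho+2P=\lambda+2P$. Taylor's formula for $\Delta((\nu+\rho)/2)$ turns
\eqref{eq:dsum} into
\begin{equation}\label{eq:taylor}
\widehat I(\tau)=\pm\frac{2^{-N}}{\eta(\tau)^\ell}\sum_{k=0}^N\frac1{k!}\,
\Theta[\partial_\rho^k\Delta],
\end{equation}
where $\partial_\rho$ is the derivative in the direction $\rho$. The Laplacian of $\Delta$ is
alternating of degree less than $N$, hence zero. So $\partial_\rho^k\Delta$ is harmonic, and
it is homogeneous of degree $N-k$. We write $\mathcal M_m$ for the space of modular forms of
weight $m$ on $\Gamma_0(2)$.

\begin{lemma}\label{lem4}
If $Z$ is harmonic and homogeneous of degree $m$, then
\[
\frac{\Theta[Z]}{\eta(\tau)^\ell}\in\Bigl(\frac{\eta(2\tau)}{\eta(\tau)}\Bigr)^{2\ell}
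\Bigl(\frac{\eta(\tau)^4}{\eta(2\tau)^2}\Bigr)^{\ell_0}\mathcal M_{m-\ell_0}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of $J\subset\{1,\dots,\ell\}$ with
$\frac12\sum_{j\in J}\gamma_j\in Q$. It is a group under symmetric difference. Since $Q$ is
even, $4$ divides $\abs J$ for $J\in\mathcal C$. The weights are the vectors
$\omega=\frac12\sum_jn_j\gamma_j$ with $n_j\in\Z$ and $\sum_{j\in J}n_j$ even for all
$J\in\mathcal C$. For such a weight $\psi(\omega)=(-1)^{\sum n_j}$ and
$\lambda+2\omega=\sum_j(n_j+\frac12)\gamma_j$. Hence, for $z\in\ft$ and
$z_j=(\gamma_j,z)$,
\begin{equation}\label{eq:code}
\sum_{\omega\in P}\psi(\omega)\,e^{(\lambda+2\omega,z)}q^{\abs{\lambda+2\omega}^2/4}
=\frac1{\abs{\mathcal C}}\sum_{J\in\mathcal C}\ \prod_{j\in J}\vartheta_+(z_j)
\prod_{j\notin J}\vartheta_-(z_j),
\end{equation}
where $\vartheta_\pm(x):=\sum_{n\in\Z}(\pm1)^ne^{(n+1/2)x}q^{(2n+1)^2/8}$.

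Let $G_{2k}(\tau)=-B_{2k}/(4k)+\sum_{n,m\ge1}n^{2k-1}q^{nm}$ be the Eisenstein series, with
$B_{2k}$ the Bernoulli numbers. Taking logarithms in Jacobi's triple product gives
\begin{align*}
\vartheta_-(x)&=x\,\eta(\tau)^3\exp\Bigl(-2\sum_{k\ge1}G_{2k}(\tau)\frac{x^{2k}}{(2k)!}\Bigr),\\
\vartheta_+(x)&=\frac{2\eta(2\tau)^2}{\eta(\tau)}
\exp\Bigl(-2\sum_{k\ge1}\bigl(4^kG_{2k}(2\tau)-G_{2k}(\tau)\bigr)\frac{x^{2k}}{(2k)!}\Bigr).
\end{align*}
Since $2G_2(2\tau)-G_2(\tau)\in\mathcal M_2$, each of the two exponentials is
$e^{-G_2(\tau)x^2}$ times a series in which the coefficient of $x^n$ lies in $\mathcal M_n$.

We obtain $\Theta[Z]$ by applying $Z(\partial_z)$ to \eqref{eq:code} and setting $z=0$. As
$Z$ is harmonic, this operation kills every multiple of $\sum_jz_j^2=2(z,z)$. So the common
factor $\exp(-G_2(\tau)\sum_jz_j^2)$ may be dropped. A term with $\abs J=\ell-n$ then
contributes to $\Theta[Z]/\eta(\tau)^\ell$ an element of
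\[
\Bigl(\frac{\eta(2\tau)}{\eta(\tau)}\Bigr)^{2\ell}
\Bigl(\frac{\eta(\tau)^4}{\eta(2\tau)^2}\Bigr)^{n}\mathcal M_{m-n}.
\]
Here $n-\ell_0$ is a nonnegative multiple of $4$. The lemma follows because
$\eta(\tau)^{16}/\eta(2\tau)^8\in\mathcal M_4$.
\end{proof}

Call a root $\alpha$ even if $(\lambda,\alpha)$ is even. Let $W^\ev$ be the group generated
by the reflections in even roots. Let $\Delta^\ev$ be the product of the $N^\ev$ positive
even roots, and put
\[
Z_0:=\Delta^\ev(\partial)\Delta .
\]
We have $\dim\fk=\ell+2N^\ev$. The basis exhibited after \eqref{eq:kak} shows that also
$\dim\fk=N$. From \eqref{eq:table}, $r=(N+\ell)/2$. Therefore
\begin{equation}\label{eq:Nev}
N-N^\ev=r .
\end{equation}
The reflection in an even root changes $\nu\in\lambda+2P$ by an element of $2Q$. So it
permutes the points $\lambda+2\omega$ and preserves the sign $\psi(\omega)$. Hence
\begin{equation}\label{eq:inv}
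\Theta[Z\circ w]=\Theta[Z]\qquad(w\in W^\ev).
\end{equation}

\begin{lemma}\label{lem5}
We have $\Theta[\partial_\rho^k\Delta]=0$ for $k<N^\ev$. For $k=N^\ev$ it is a nonzero
constant times $\Theta[Z_0]$.
\end{lemma}

\begin{proof}
By \eqref{eq:inv} we may replace $\partial_\rho^k\Delta$ by its average over $W^\ev$. This
average is $A_k(\partial)\Delta$, where
\[
A_k(x)=\frac1{\abs{W^\ev}}\sum_{w\in W^\ev}\det w\;(w\rho,x)^k .
\]
The polynomial $A_k$ is alternating under $W^\ev$, so it is divisible by $\Delta^\ev$. Thus
it is zero for $k<N^\ev$, and it is a constant multiple of $\Delta^\ev$ for $k=N^\ev$. In
the latter case $\Delta^\ev(\partial)A_k=k!\,\Delta^\ev(\rho)\ne0$, so the constant is not
zero.
\end{proof}

To see that $\Theta[Z_0]$ does not vanish we use Theorem \ref{thm3} at a second unipotent
element, together with two known results.
\begin{enumerate}
\item[(a)] (Steinberg \cite{S}) A polynomial $Z$ on $\ft$ that satisfies
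$\sum_{w\in W}Z(x+wy)=\abs W\,Z(x)$ for all $x,y$ has the form $A(\partial)\Delta$ for some
polynomial $A$.
\item[(b)] (Lusztig \cite[Ch.~22]{L}) For simply laced $\g$, each $L_\nu$ has a basis of
weight vectors, the canonical basis, in which the matrices of the $e_i$ have nonnegative
entries.
\end{enumerate}

\begin{lemma}\label{lem6}
$\Theta[Z_0]\ne0$.
\end{lemma}

\begin{proof}
Let $X:=\sum_ie_i$. Then $X\in\fp$ and $\exp X\in U$. Put $p(\nu):=p_\nu(\exp X)$.

We first show that there is a homogeneous polynomial $Z_1$ of degree $r$ with
\begin{equation}\label{eq:Z1}
p(\lambda+2\omega)=\psi(\omega)\,Z_1(\lambda+2\omega)\qquad(\omega\in P).
\end{equation}
Let $Y=\Ad(kc)y$ with $k\in K$ and $y\in\ft$. Such elements fill a set with nonempty
interior in $\fp$, since
$[y,E_\alpha+\theta'E_\alpha]=(y,\alpha)(E_\alpha-\theta'E_\alpha)$. The element
$\exp(\zeta Y)$ has the form \eqref{eq:kak} with $k_1=k_2^{-1}=k$ and $a=\exp(\zeta y)$. By
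\eqref{eq:period} and \eqref{eq:pdef}, for $\nu=\lambda+2\omega$,
\[
\psi(\omega)\,p_\nu(\exp\zeta Y)=\frac1{\abs W}\sum_{w\in W}C_{w\lambda}\,e^{\zeta(w\nu,y)} .
\]
The coefficient of $\zeta^r$ is a homogeneous polynomial of degree $r$ in $\nu$.

Such polynomials form a finite dimensional space of functions on $\lambda+2P$. This space is
cut out by linear conditions, each involving finitely many values. For fixed $\nu$ the
coefficient of $\zeta^r$ is a polynomial in $Y\in\fp$. So the conclusion holds for every
$Y\in\fp$, and in particular for $Y=X$. Comparing weights, we see that
\begin{equation}\label{eq:phiX}
\phi_\xi(\exp\zeta X)=\frac{\zeta^r}{r!}\,\langle B_+,\Pi_\xi X^rB_-\rangle .
\end{equation}
Hence $p_\nu(\exp\zeta X)=\zeta^rp(\nu)$ by Theorem \ref{thm3}(iii), and \eqref{eq:Z1}
follows.

Since $p$ is $W$-invariant, $Z_1$ is invariant under $W^\ev$. By \eqref{eq:fe}, $Z_1$
satisfies the identity in (a) for $x\in\lambda+2P$ and $y\in2P$, and therefore for all $x,y$.
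So $Z_1=A(\partial)\Delta$. By \eqref{eq:Nev} we may take $A$ homogeneous of degree $N^\ev$.
By averaging we may also take it alternating under $W^\ev$. Then $A$ is a multiple of
$\Delta^\ev$, and $Z_1$ is a multiple of $Z_0$. It is therefore enough to show that
\[
\Theta[Z_1]=\sum_{\nu\in\lambda+2P}p(\nu)\,q^{\abs\nu^2/4}\ne0 .
\]

Let $\lambda^+$ be the dominant weight in $W\lambda$. The number \eqref{eq:phiX} is zero unless
$\lambda$ is a weight of $L_\xi$, and this forces $\xi=\lambda^+$ or $\abs\xi>\abs\lambda$. By
Theorem \ref{thm3}(iii), $p(\nu)=0$ whenever $\abs\nu\le\abs\lambda$ and $\nu\notin W\lambda$.
Also $\Pi_{\lambda^+}B_\pm=\ket{\pm\lambda}$, so
\[
\abs{W\lambda}\,p(\lambda)=\frac1{r!}\,\bigl\langle\ket\lambda,X^r\ket{-\lambda}\bigr\rangle .
\]
Thus the coefficient of $q^{\abs\lambda^2/4}$ in $\Theta[Z_1]$ is a positive multiple of
this matrix element.

The weights $\pm\lambda$ have multiplicity one in $L_{\lambda^+}$, so $\ket{\pm\lambda}$ are
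multiples of canonical basis vectors. Expand $X^r$ as the sum of all words of length $r$ in
the $e_i$. By (b), there is no cancellation among their contributions to the matrix element.
Finally, $(\lambda,\gamma_j)=1$ for all $j$. By \eqref{eq:cascade} and the representation
theory of $\mathfrak{sl}_2$, the product $\prod_je_{\gamma_j}$ maps $\ket{-\lambda}$ to a
nonzero multiple of $\ket\lambda$. This product is a linear combination of words of length
$r$, so at least one word contributes. Hence $p(\lambda)\ne0$.
\end{proof}

By \eqref{eq:Nev} and Lemmas \ref{lem5} and \ref{lem6}, the terms of \eqref{eq:taylor} with
$N-k>r$ vanish and the term with $N-k=r$ does not. Lemma \ref{lem4} now gives \eqref{eq:eta},
with $\varphi_{r-\ell_0}\ne0$.

Every modular form of even weight on $\Gamma_0(4)$ is a homogeneous polynomial in the two eta
quotients
\[
\frac{\eta(2\tau)^{20}}{\eta(\tau)^8\eta(4\tau)^8},\qquad\frac{\eta(4\tau)^8}{\eta(2\tau)^4}
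\]
of weight $2$ \cite[Ch.~IV, \S1]{Kob}. So the $m$-th term of \eqref{eq:eta} is a linear
combination of eta quotients of weight $m+\ell_0$. We have
$\eta(-d/\tau)=\sqrt{\tau/(\ii d)}\,\eta(\tau/d)$. Hence $\tau\mapsto-1/\tau$ turns that term
into $\tau^{m+\ell_0}$ times a series in fractional powers of $q$. This series is nonzero for
$m=r-\ell_0$, and $2\pi\ii\tau=\log q$. The proof of Theorem \ref{thm2} is complete.

\section{Concluding Remarks}

Chen and Deb \cite{CD} observe that logarithms in $\widehat I(-1/\tau)$ prevent the vertex
algebra of the quiver from being both $C_2$-cofinite and rational. Their argument assumes the
conjectured formula for the index. Theorem \ref{thm2} removes that assumption for all the
quivers of types $D_{2k}$, $E_7$ and $E_8$.

Our results are identities between the integral \eqref{eq:index} and explicit series. We have
not proved the conjectured isomorphism of vertex algebras, and we have not treated the three
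sporadic theories. Nor have we used the interpretation of the right side of \eqref{eq:conj}
as a supercharacter, for which see \cite{FT} and \cite[\S3.2]{J}. Two questions suggest
themselves.

\begin{enumerate}
\item[(i)] The group $G$ acts on the Feigin--Tipunin algebra, and it governs the proof above,
but it is not a visible symmetry of the gauge theory. Can its action be constructed directly
on the vertex algebra of the quiver?
\item[(ii)] Jiang \cite{J} also conjectures a formula for the two-variable Macdonald index of
these quivers. Is there a deformation of Theorem \ref{thm3} that proves it?
\end{enumerate}

\end{document}
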